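\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dH}{\,d\mathcal H^{N-1}}
\newcommand{\eps}{\varepsilon}

\title[Optimal exponents in the Talenti comparison]{Optimal exponents in the Talenti comparison for elliptic problems with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a pointwise Talenti inequality for the Poisson equation with Robin boundary conditions, valid in every dimension and for every nonnegative source: the square of the rearranged solution lies below an average of squares of rescalings of the symmetrized solution. It follows that for $q\ge2$ the two solutions compare in $L^{p,q}$ exactly when $p\le N/(N-1)$, and that in the plane they compare in $L^p$ exactly when $p\le 2$. Above an explicit threshold on the Robin parameter we determine all the admissible pairs $(p,q)$.
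\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge2$, $\beta>0$, a bounded open set $\Omega\subset\R^N$ with Lipschitz boundary and outer normal $\nu$, and a nonnegative $f\in L^2(\Omega)$, $f\not\equiv0$. We write $\Omega^\sharp=B_R$ for the centered ball with $|B_R|=|\Omega|$, and $f^\sharp$ for the Schwarz rearrangement of $f$. Throughout the paper $u$ and $v$ are the weak solutions of
\begin{equation}\label{problems}
\begin{cases}
-\Delta u=f&\text{in }\Omega,\\[1mm]
\dfrac{\partial u}{\partial\nu}+\beta u=0&\text{on }\partial\Omega,
\end{cases}
\qquad\qquad
\begin{cases}
-\Delta v=f^\sharp&\text{in }\Omega^\sharp,\\[1mm]
\dfrac{\partial v}{\partial\nu}+\beta v=0&\text{on }\partial\Omega^\sharp.
\end{cases}
\end{equation}
Thus $u\in H^1(\Omega)$ and
\begin{equation}\label{weak}
\int_\Omega\nabla u\cdot\nabla\varphi\,dx+\beta\int_{\partial\Omega}u\varphi\dH=\int_\Omega f\varphi\,dx\qquad\text{for all }\varphi\in H^1(\Omega).
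\end{equation}
We ask for which $0<p<\infty$ and $0<q\le\infty$ the Lorentz norms satisfy
\begin{equation}\label{comparison}
\|u\|_{L^{p,q}(\Omega)}\le\|v\|_{L^{p,q}(\Omega^\sharp)}.
\end{equation}
The inequality $u^\sharp\le v$ is false in general \cite{ANT}, and our first theorem provides a substitute for it. For $0<\lambda\le1$ put
\[
v_\lambda(x)=\lambda^{1-N}v(x/\lambda)\quad\text{if }|x|<\lambda R,\qquad v_\lambda(x)=0\quad\text{otherwise}.
\]

\begin{theorem}\label{th_point}
There is a Borel probability measure $\mathfrak m$ on $(0,1]$, depending on $u$ but not on $x$, such that
\begin{equation}\label{pointwise}
u^\sharp(x)^2\le\int_{(0,1]}v_\lambda(x)^2\,d\mathfrak m(\lambda)\qquad\text{for all }0<|x|<R.
\end{equation}
The statement becomes false if the exponent $2$ is replaced by any $r\in(0,2)$.
\end{theorem}

\begin{theorem}\label{th_all}
Inequality \eqref{comparison} holds whenever
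\[
0<q\le\infty,\qquad 0<p\le\frac N{N-1}\min\Big\{1,\frac q2\Big\}.
\]
For $q\ge2$ this range of $p$ is optimal, whatever the values of $\beta$ and $|\Omega|$.
\end{theorem}

\begin{theorem}\label{th_large}
Fix $\beta$ and $R$ with $\beta R\ge N+1$. Then \eqref{comparison} holds for all $\Omega$ with $|\Omega|=|B_R|$ and all $f$ if and only if
\[
p\le\frac N{N-1}\min\{1,q\}.
\]
\end{theorem}

Here, with $g^*$ the decreasing rearrangement of $g$,
\[
\|g\|_{L^{p,q}(\Omega)}=\Big(\int_0^{|\Omega|}\big(s^{1/p}g^*(s)\big)^q\,\frac{ds}s\Big)^{1/q},\qquad
\|g\|_{L^{p,\infty}(\Omega)}=\sup_{0<s<|\Omega|}s^{1/p}g^*(s).
\]
For $q<\infty$ this agrees with the definition in \cite{ANT}. The choice $q=p$ gives the Lebesgue norm, hence the following consequence.

\begin{corollary}\label{cor}
Fix $\beta$ and $R$, and assume that $N=2$ or $\beta R\ge N+1$. Then $\|u\|_{L^p(\Omega)}\le\|v\|_{L^p(\Omega^\sharp)}$ holds for all $\Omega$ and $f$ if and only if $p\le N/(N-1)$.
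\end{corollary}

For Dirichlet conditions, $u^\sharp\le v$ is Talenti's theorem \cite{Ta}. His method was carried over to \eqref{problems} by Alvino, Nitsch and Trombetti \cite[Theorem 1.1]{ANT}, who proved \eqref{comparison} for
\[
q=1,\quad p\le\frac N{2N-2},\qquad\text{and for}\qquad q=2,\quad p\le\frac{2N}{3N-4}.
\]
Their work has been extended to mixed boundary conditions \cite{ACNT} and to the $p$-Laplacian \cite{AGM}, and made quantitative in \cite{ABCMP}. Very recently Li, Wang and Yang \cite{LWY} and Tang and Wang \cite{TW} solved the two open problems of \cite{ANT}. They showed that $u^\sharp\le v$ in every dimension when $f\equiv1$, and deduced by duality the case $p=q=1$ of \eqref{comparison} for general $f$.

These are the cases of \eqref{comparison} for general $f$ that we know of. Theorem \ref{th_all} contains both ranges of \cite{ANT}. It raises the second bound to its optimal value $N/(N-1)$, for instance from $6/5$ to $3/2$ when $N=3$, and it allows every second index. In the plane, Corollary \ref{cor} extends the values $p=1,2$ of \cite{ANT} to the whole admissible interval. For $N\ge3$ and $\beta R\ge N+1$ it extends the value $p=1$ of \cite{LWY,TW} in the same way. For $N\ge3$ and $\beta R<N+1$ we obtain the Lebesgue comparison only up to a factor at most $2$ (Remark \ref{rem_const}), and we do not know whether this factor can be removed. Theorem \ref{th_large} itself is false for small $\beta R$.

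The level set framework that we use is that of \cite{Ta,ANT}. Radial solutions on smaller concentric balls appear as competitors in the insulation problem of Bucur, Nahon, Nitsch and Trombetti \cite{BNNT}. The new ingredient is the weight $\psi(t)=\beta\int_{\partial\Omega}\min\{u,t\}\dH$, which turns the level set estimate into an inequality that can be integrated exactly. We do not use the results of \cite{LWY,TW}.

Section \ref{sec_not} fixes the notation. The inequalities in Theorems \ref{th_point} and \ref{th_all} are proved in Section \ref{sec_proof}, and the one in Theorem \ref{th_large} in Section \ref{sec_large}. Section \ref{sec_concl} contains the examples which prove all the optimality claims, together with the questions that remain open.

\section{Notation and Preliminaries}\label{sec_not}

By linearity we assume, until the end of Section \ref{sec_large}, that $\int_\Omega f\,dx=1$. Testing \eqref{weak} with $\min\{u,0\}$ and with $1$ gives
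\begin{equation}\label{mass}
u\ge0,\qquad\beta\int_{\partial\Omega}u\dH=1 .
\end{equation}
Let $M=|\Omega|$, $\omega_N=|B_1|$ and $\bar u=\operatorname{ess\,sup}u\in(0,\infty]$. We set
\[
\mu(t)=|\{u>t\}|,\qquad u^*(s)=\inf\{t\ge0:\mu(t)\le s\},\qquad u^\sharp(x)=u^*(\omega_N|x|^N),
\]
and we rearrange other functions in the same way. For $t\ge0$ and $0<s<M$,
\begin{equation}\label{inverse}
t<u^*(s)\iff\mu(t)>s.
\end{equation}
We also put
\[
\alpha=\frac{N-1}N,\qquad I(s)=N\omega_N^{1/N}s^\alpha,\qquad F(s)=\int_0^sf^*(\sigma)\,d\sigma .
\]
Then $I(s)$ is the perimeter of a ball of measure $s$, and $sf^*(s)\le F(s)\le1$. The Hardy--Littlewood inequality gives $\int_Ef\,dx\le F(|E|)$ for every measurable $E\subset\Omega$.

If $0\le\varphi\in H^1(\Omega)$, its extension by zero belongs to $BV(\R^N)$, with total variation equal to the right hand side of \eqref{iso} below. The coarea formula and the isoperimetric inequality (see \cite[Chapter 3]{AFP}) therefore yield
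\begin{equation}\label{iso}
\int_0^\infty I\big(|\{\varphi>\tau\}|\big)\,d\tau\le\int_\Omega|\nabla\varphi|\,dx+\int_{\partial\Omega}\varphi\dH .
\end{equation}

For $0<s\le m\le M$ let
\[
V(s,m)=\frac1{\beta I(m)}+\int_s^m\frac{F(\sigma)}{I(\sigma)^2}\,d\sigma .
\]
Integration of the radial equation shows that $v^*(s)=V(s,M)$. Finally, we define
\[
\psi(t)=\beta\int_{\partial\Omega}\min\{u,t\}\dH,\qquad t\ge0 .
\]
This function is Lipschitz and nondecreasing, with $\psi(0)=0$. By \eqref{mass} it is positive for $t>0$ and tends to $1$ as $t\uparrow\bar u$. Hence $(\psi^2)'(t)\,dt$ is a probability measure on $(0,\bar u)$.

\section{Proof of Theorem \ref{th_point} and Theorem \ref{th_all}}\label{sec_proof}

Everything rests on the following differential inequality.

\begin{lemma}\label{lem_diff}
For a.e. $t\in(0,\bar u)$,
\begin{equation}\label{diff}
\big(t\psi(t)\big)'\le\frac{(\psi^2)'(t)}{\beta I(\mu(t))}+\psi(t)^2\,\frac{F(\mu(t))}{I(\mu(t))^2}\,\big(-\mu'(t)\big).
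\end{equation}
\end{lemma}

\begin{proof}
Let $t$ be a point of differentiability of $\mu$ and $\psi$. We have $\psi'(t)=\beta\mathcal H^{N-1}(\partial\Omega\cap\{u>t\})$, so that
\[
b:=\psi(t)-t\psi'(t)=\beta\int_{\partial\Omega\cap\{u\le t\}}u\dH\in[0,1].
\]
Let $\varphi_\delta=\min\{u,t+\delta\}-\min\{u,t\}$. As $\delta\downarrow0$, the quotient $\varphi_\delta/\delta$ increases to the characteristic function of $\{u>t\}$, both in $\Omega$ and on $\partial\Omega$. By \eqref{weak} and \eqref{mass},
\[
\lim_{\delta\downarrow0}\frac1\delta\int_\Omega|\nabla\varphi_\delta|^2dx=\int_{\{u>t\}}f\,dx-(1-b)\le F(\mu(t))-(1-b)\le b\,F(\mu(t)),
\]
where the last step uses $(1-F)(1-b)\ge0$. On the other hand, \eqref{iso} and the Cauchy--Schwarz inequality give
\[
\int_t^{t+\delta}I(\mu(\tau))\,d\tau\le\big(\mu(t)-\mu(t+\delta)\big)^{\frac12}\Big(\int_\Omega|\nabla\varphi_\delta|^2dx\Big)^{\frac12}+\frac{\psi(t+\delta)-\psi(t)}\beta .
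\]
Dividing by $\delta$ and letting $\delta\downarrow0$, we find
\[
I(\mu)\le\sqrt{b\,F(\mu)(-\mu')}+\frac{\psi'}\beta .
\]
We multiply by $2\psi/I(\mu)$ and use $2\sqrt{XY}\le X+Y$, obtaining
\[
2\psi\le b+\psi^2\frac{F(\mu)}{I(\mu)^2}(-\mu')+\frac{(\psi^2)'}{\beta I(\mu)} .
\]
Since $2\psi-b=(t\psi)'$, this is \eqref{diff}.
\end{proof}

\begin{lemma}\label{lem_int}
For every $0<s<M$,
\begin{equation}\label{key}
u^*(s)\,\psi(u^*(s))\le\int_0^{u^*(s)}V(s,\mu(t))\,(\psi^2)'(t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{inverse}, the function $D(t)=\int_s^{\mu(t)}FI^{-2}\,d\sigma$ is nonnegative and nonincreasing on $[0,u^*(s))$. The last term of \eqref{diff} equals $-\psi^2D'$ almost everywhere there. Monotonicity gives $\int_\tau^{u^*(s)}(-D')\,dt\le D(\tau)$, so by Fubini's theorem
\[
\int_0^{u^*(s)}\psi^2(-D')\,dt=\int_0^{u^*(s)}(\psi^2)'(\tau)\int_\tau^{u^*(s)}(-D')\,dt\,d\tau\le\int_0^{u^*(s)}D\,(\psi^2)'\,d\tau .
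\]
It remains to integrate \eqref{diff} over $(0,u^*(s))$, where $t\psi(t)$ is Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_point}]
Let $\lambda(t)=(\mu(t)/M)^{1/N}$, and let $\mathfrak m$ be the image of $(\psi^2)'(t)\,dt$ under $\lambda:(0,\bar u)\to(0,1]$. Fix $x$ and put $s=\omega_N|x|^N$. We may assume $u^*(s)>0$. We square \eqref{key}, apply the Cauchy--Schwarz inequality, and cancel the factor $\psi(u^*(s))^2$. This leaves
\begin{equation}\label{square}
u^*(s)^2\le\int_0^{u^*(s)}V(s,\mu(t))^2\,(\psi^2)'(t)\,dt .
\end{equation}
If $0<\lambda\le1$ and $s<\lambda^NM$, a change of variables and the monotonicity of $F$ give
\begin{align*}
V(s,\lambda^NM)&=\frac{\lambda^{1-N}}{\beta I(M)}+\lambda^{2-N}\int_{s/\lambda^N}^M\frac{F(\lambda^N\sigma)}{I(\sigma)^2}\,d\sigma\\
&\le\lambda^{1-N}V(s/\lambda^N,M)=v_\lambda(x).
\end{align*}
Using this in \eqref{square} with $\lambda=\lambda(t)$, we obtain \eqref{pointwise}. The optimality of the exponent $2$ is proved in Example \ref{ex3}.
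\end{proof}

To pass to Lorentz norms we use an elementary fact.

\begin{lemma}\label{lem_tail}
Let $r,c>0$, and assume that
\begin{equation}\label{tail}
\int_\sigma^M\big(s^\alpha u^*(s)\big)^r\,\frac{ds}s\le c^r\int_\sigma^M\big(s^\alpha v^*(s)\big)^r\,\frac{ds}s\qquad\text{for all }0<\sigma<M.
\end{equation}
Then $\|u\|_{L^{p,q}(\Omega)}\le c\,\|v\|_{L^{p,q}(\Omega^\sharp)}$ whenever $0<q\le r$ and $0<p\le q/(r\alpha)$.
\end{lemma}

\begin{proof}
The weight $v^*(s)^{q-r}s^{q/p-r\alpha}$ is positive and nondecreasing. It is therefore a superposition of characteristic functions of intervals $(\sigma,M)$, $\sigma\ge0$, and \eqref{tail} implies
\[
\int_0^M\Big(\frac{u^*}{v^*}\Big)^r(v^*)^q\,s^{q/p-1}\,ds\le c^r\int_0^M(v^*)^q\,s^{q/p-1}\,ds .
\]
If the right hand side is infinite there is nothing to prove. Otherwise we apply H\"older's inequality for the finite measure $(v^*)^qs^{q/p-1}ds$ to replace the exponent $r$ by $q$.
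\end{proof}

\begin{proof}[Proof of Theorem \ref{th_all}]
Let $2\le r<\infty$. By \eqref{pointwise} and Jensen's inequality, $(u^*)^r\le\int(v_\lambda^*)^r\,d\mathfrak m$. Moreover
\begin{equation}\label{scaling}
s^\alpha v_\lambda^*(s)=(s/\lambda^N)^\alpha\,v^*(s/\lambda^N)\quad\text{for }s<\lambda^NM,
\end{equation}
and $v_\lambda^*(s)=0$ for larger $s$. Since $ds/s$ is invariant under dilations and $\sigma/\lambda^N\ge\sigma$, we get \eqref{tail} with $c=1$. For $q<\infty$ the claim follows from Lemma \ref{lem_tail} with $r=\max\{2,q\}$.

If $q=\infty$ and $1/p\ge\alpha$, then \eqref{scaling} gives $s^{1/p}v^*_\lambda(s)\le\|v\|_{L^{p,\infty}(\Omega^\sharp)}$ for all $s$ and $\lambda$, and we conclude by \eqref{pointwise}. Optimality is proved in Example \ref{ex1}.
\end{proof}

\section{Proof of Theorem \ref{th_large}}\label{sec_large}

We shall prove \eqref{tail} with $c=1$ for $1\le r\le2$. To do so we return to \eqref{key}, which is finer than \eqref{pointwise}, and write it in a logarithmic variable. For $\xi\ge0$ let $S(\xi)=Me^{-\xi/\alpha}$, so that $I(S(\xi))=I(M)e^{-\xi}$. For $0\le\eta\le\xi$ put
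\[
w(\xi)=\beta I(S(\xi))\,u^*(S(\xi)),\qquad T(\xi,\eta)=\beta I(S(\xi))\,V(S(\xi),S(\eta)).
\]
A change of variables gives
\begin{equation}\label{T}
T(\xi,\eta)=e^{\eta-\xi}+\int_\eta^\xi e^{\zeta-\xi}h(\zeta)\,d\zeta,\qquad
\frac{\partial T}{\partial\eta}(\xi,\eta)=(1-h(\eta))\,e^{\eta-\xi},
\end{equation}
where
\[
h(\zeta)=\frac{\beta R}{N-1}\,e^{-\zeta/(N-1)}F(S(\zeta)).
\]
The function $h$ is positive, decreasing and locally Lipschitz. In particular $T$ is bounded. Since $sf^*(s)\le F(s)$,
\begin{equation}\label{h}
-h'\le\gamma h\quad\text{a.e.},\qquad\text{where }\gamma=\frac{N+1}{N-1}.
\end{equation}
The assumption $\beta R\ge N+1$ means precisely that $h(0)\ge\gamma$. It is not needed in the next two lemmas.

Fix $1\le r\le2$ and $L>0$. For $0\le\zeta\le\eta\le L$ define
\[
Q(\eta)=\int_\eta^LT(\xi,\eta)^r\,d\xi,\qquad E(\eta,\zeta)=\int_\eta^L\big(T(\xi,\eta)^r-T(\xi,\zeta)^r\big)\,d\xi .
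\]
With this notation, \eqref{tail} for $\sigma=S(L)$ reads $\int_0^Lw^r\,d\xi\le c^rQ(0)$.

\begin{lemma}\label{lem_sup}
We have
\[
\int_0^Lw^r\,d\xi\le\sup_{0\le\zeta\le\eta\le L}\Big(Q(\eta)+\frac{2-r}r\,E(\eta,\zeta)\Big).
\]
\end{lemma}

\begin{proof}
The function $\theta(t)=\alpha\log(M/\mu(t))$ is nondecreasing on $(0,\bar u)$, and $S(\theta(t))=\mu(t)$. By \eqref{inverse}, $\theta(t)<\xi$ if and only if $t<t_\xi:=u^*(S(\xi))$. For a bounded function $g$ of $\tau$ we write
\[
\langle g\rangle_t=\frac1{\psi(t)^2}\int_0^tg(\tau)\,(\psi^2)'(\tau)\,d\tau,
\]
which is an average of $g$ over $(0,t)$.

Fix $\xi>0$ with $t_\xi>0$, and let $A(t)=\psi(t)^r\langle T(\xi,\theta(\cdot))^r\rangle_t$ for $0<t\le t_\xi$. By \eqref{key} and Jensen's inequality, $w(\xi)^r\le A(t_\xi)$. The function $A$ is locally Lipschitz and $A(0+)=0$. Integrating its derivative we get
\[
w(\xi)^r\le\int_{\{t:\,\theta(t)<\xi\}}\Big\langle 2\,T(\xi,\theta(t))^r-(2-r)\,T(\xi,\theta(\cdot))^r\Big\rangle_t\,\psi(t)^{r-1}\psi'(t)\,dt .
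\]
This holds trivially also when $t_\xi=0$. We integrate over $\xi\in(0,L)$. As $T$ is bounded, Fubini's theorem applies and gives
\[
\int_0^Lw^r\,d\xi\le\int_{\{t:\,\theta(t)<L\}}\Big\langle Q(\theta(t))+\frac{2-r}r\,E(\theta(t),\theta(\cdot))\Big\rangle_t\,(\psi^r)'(t)\,dt .
\]
The supremum in the statement is nonnegative and $\int_0^{\bar u}(\psi^r)'\,dt=1$, so the lemma follows.
\end{proof}

\begin{lemma}\label{lem_Q}
Let $\ell(\eta)=1-e^{\eta-L}$. Then $-Q'\ge\ell\min\{h,h^r\}$ on $(0,L)$. In particular $Q$ is decreasing.
\end{lemma}

\begin{proof}
Write $h=h(\eta)$. By \eqref{T},
\[
-Q'(\eta)=1+(h-1)\,\Gamma,\qquad\Gamma=r\int_\eta^LT(\xi,\eta)^{r-1}e^{\eta-\xi}\,d\xi .
\]
Suppose that $h\ge1$. From $T(\xi,\eta)\ge e^{\eta-\xi}$ we get $\Gamma\ge1-e^{r(\eta-L)}\ge\ell(\eta)$, and hence $-Q'(\eta)\ge\ell(\eta)h$.

Suppose that $h<1$. As $h(\cdot)$ is decreasing, \eqref{T} gives
\begin{equation}\label{Tle1}
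T(\xi,\eta)\le h+(1-h)e^{\eta-\xi}\le1 .
\end{equation}
Therefore
\[
(1-h)\Gamma\le\int_\eta^\infty r\big(h+(1-h)e^{\eta-\xi}\big)^{r-1}(1-h)e^{\eta-\xi}\,d\xi=1-h^r,
\]
so that $-Q'(\eta)\ge h^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_large}]
Let $1\le r\le2$. We claim that
\begin{equation}\label{claim}
\frac{2-r}r\,E(\eta,\zeta)\le Q(0)-Q(\eta)\qquad\text{for }0\le\zeta\le\eta\le L .
\end{equation}
Put $H=h(\eta)$. If $H\ge1$, then $h\ge1$ on $[0,\eta]$, and \eqref{T} gives $E(\eta,\zeta)\le0$. In this case \eqref{claim} holds because $Q$ is decreasing.

Let $H<1$. By \eqref{T} we have $T(\xi,\eta)-T(\xi,\zeta)\le(1-H)e^{\eta-\xi}$ for $\xi\ge\eta$. The convexity of $y\mapsto y^r$ and \eqref{Tle1} then give
\[
E(\eta,\zeta)\le r(1-H)\,\ell(\eta).
\]
On the other hand, by Lemma \ref{lem_Q}, the monotonicity of $\ell$, \eqref{h} and $h(0)\ge\gamma$,
\begin{align*}
Q(0)-Q(\eta)&\ge\frac{\ell(\eta)}\gamma\int_H^{h(0)}\min\{1,y^{r-1}\}\,dy\\
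&\ge\frac{\ell(\eta)}\gamma\Big(\gamma-1+\frac{1-H^r}r\Big)\ge\frac{1-H}r\,\ell(\eta).
\end{align*}
Since $2-r\le1/r$, the claim \eqref{claim} is proved.

Lemma \ref{lem_sup} now gives $\int_0^Lw^r\,d\xi\le Q(0)$ for every $L$, which is \eqref{tail} with $c=1$. For $q\le2$ we obtain \eqref{comparison} in the stated range from Lemma \ref{lem_tail} with $r=\max\{1,q\}$. For $q>2$ it is contained in Theorem \ref{th_all}. The necessity of the condition on $(p,q)$ is proved in Example \ref{ex1}.
\end{proof}

\begin{remark}\label{rem_const}
Since $E(\eta,\zeta)\le Q(\eta)\le Q(0)$, Lemma \ref{lem_sup} gives \eqref{tail} with $c^r=2/r$ for every $\beta>0$. Thus, with no assumption on $\beta R$, for $q\le2$ and $p\le\frac N{N-1}\min\{1,q\}$ we have
\[
\|u\|_{L^{p,q}(\Omega)}\le(2/r)^{1/r}\,\|v\|_{L^{p,q}(\Omega^\sharp)},\qquad r=\max\{1,q\}.
\]
By Example \ref{ex1}, no constant works when $p>N/(N-1)$.
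\end{remark}

\section{Conclusions and open problems}\label{sec_concl}

The exponents for which \eqref{comparison} holds are now completely known when $q\ge2$, when $\beta R\ge N+1$, and when $N=2$ and $p=q$. The main question that we leave unanswered is the following. By \cite{LWY,TW} the answer is positive for $p=1$.

\medskip
\noindent{\bf Open Problem 1.} Let $N\ge3$ and $\beta R<N+1$. Does $\|u\|_{L^p(\Omega)}\le\|v\|_{L^p(\Omega^\sharp)}$ hold for all $p\le N/(N-1)$?
\medskip

For $q=1$, Example \ref{ex2} shows that the optimal range does depend on $\beta R$.

\medskip
\noindent{\bf Open Problem 2.} What is the largest $p$ for which the $L^{p,1}$ comparison holds for every $\beta$? For $N=2$ it lies between $1$ and $\sqrt2$.
\medskip

We end with the examples. The first refines the two-ball examples of \cite{ANT}. The other two use an off-center source in a ball, a configuration with which Li and Yang \cite[Section 4]{LY} disproved the pointwise comparison. Below, $c$ and $c'$ denote positive constants independent of $\eps$, and $\rho=|x|$.

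\begin{example}\label{ex1}
{\it For any $\beta$ and $R$, \eqref{comparison} fails if $p>\frac N{N-1}\min\{1,q\}$.}

Let $\Omega=B_\eps\cup B'$, where $B'$ is a ball of measure $|B_R|-|B_\eps|$ at positive distance from $B_\eps$. Let $f=1+K\chi_{B_\eps}/|B_\eps|$ with $K>0$, and let
\[
v_0=\frac{R^2-\rho^2}{2N}+\frac R{N\beta}
\]
be the solution in $B_R$ with source $1$. The explicit radial solutions satisfy, for any fixed $a>N-2$,
\[
u\ge\frac{K\eps^{1-N}}{\beta N\omega_N}\quad\text{in }B_\eps,\qquad0\le v-v_0\le cK\max\{\rho,\eps\}^{-a}\quad\text{in }B_R .
\]

Suppose first that $p>N/(N-1)$. Take $K=1$ and $\max\{N-2,N/p\}<a<N-1$. Then $\|u\|_{L^{p,q}}\ge c\,\eps^{N/p+1-N}$ and $\|v\|_{L^{p,q}}\le c'\eps^{N/p-a}$. The ratio of the two norms tends to $\infty$ as $\eps\to0$.

Suppose now that $q<1$ and $d:=Nq/p<N-1$. Take $K=\beta N\omega_N\eps^{N-1}(v_0(0)+1)$ and $\max\{N-2,d\}<a<N-1$. Then $u^*\ge v_0(0)+1$ on $(0,|B_\eps|)$. Elsewhere $u^*\ge v_0^*-c\,\eps^N$, because $B'$ has radius $R-O(\eps^N)$. Since $v_0$ is bounded away from zero,
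\[
\|u\|^q_{L^{p,q}}-\|v_0\|^q_{L^{p,q}}\ge c\,\eps^d-c'\eps^N,
\]
whereas
\[
\|v\|^q_{L^{p,q}}-\|v_0\|^q_{L^{p,q}}\le c\,\eps^{N-1}\int_0^R\max\{\rho,\eps\}^{-a}\rho^{d-1}\,d\rho=o(\eps^d).
\]
Hence \eqref{comparison} fails for small $\eps$.
\end{example}

\begin{example}\label{ex2}
{\it Let $\Omega=B_1$, $0<\beta<N-1$ and $C=\frac{N-1-\beta}{1+\beta}$. The $L^{p,1}$ comparison fails if}
\begin{equation}\label{fail}
(p-1)\Big(2C+\frac{C^2}{p+1}\Big)>1 .
\end{equation}
In particular it fails for $p=N/(N-1)$ when $\beta\le\frac{N-1}{N+1}$. In the plane it fails for every $p>\sqrt2$ when $\beta$ is small.

Let $f_0=\chi_{B_{1/4}}/|B_{1/4}|$ and $f=f_0(\cdot-\eps e_1)$, so that $f^\sharp=f_0$. Extend $v$ to $\R^N$ as a radial function with $v'(\rho)=-\rho^{1-N}/(N\omega_N)$ for $\rho\ge1/4$. Then $u=v(\cdot-\eps e_1)+Z$, where $Z$ is harmonic in $B_1$ and, on $\partial B_1$,
\[
(\partial_\rho+\beta)Z=-(\partial_\rho+\beta)\,v(\cdot-\eps e_1)=\frac{N-1-\beta}{N\omega_N}\,\eps x_1+O(\eps^2).
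\]
By Newton's theorem, $v(\cdot-\eps e_1)$ has mean $v(\rho)$ on $\partial B_\rho$ for $\rho\ge1/2$. The boundary datum thus has mean zero, and $Z(0)=0$. The maximum principle and the interior gradient estimate then give
\begin{equation}\label{Z}
Z(x)=\frac{C\eps}{N\omega_N}\,x_1+O(\eps^2|x|)\qquad\text{in }B_1 .
\end{equation}

Let $X(\rho)=\int_{B_\rho}(u^\sharp-v)\,dx$. The function $y\mapsto\int_{B_\rho(y)}v\,dx+|y|^2/(2N)$ is radial and subharmonic, so it is smallest at $y=0$. Together with the Hardy--Littlewood inequality and the mean value property, this gives
\[
X(\rho)\ge\int_{B_\rho(y)}u\,dx-\int_{B_\rho}v\,dx\ge-\frac{|y-\eps e_1|^2}{2N}+\omega_N\rho^NZ(y)\qquad\text{if }B_\rho(y)\subset B_1 .
\]
The choice $y=0$ shows that $X(\rho)\ge-\eps^2/(2N)$ for all $\rho\le1$. For $\rho\le1-(1+C)\eps$ we may take $y=(1+C\rho^N)\eps e_1$, and \eqref{Z} yields
\[
X(\rho)\ge\frac{\eps^2}{2N}\big(2C\rho^N+C^2\rho^{2N}\big)-c\,\eps^3\rho^N .
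\]
With $\kappa=N(p-1)/p\in(0,N)$ we conclude that
\begin{align*}
\omega_N^{1-1/p}\big(\|u\|_{L^{p,1}}-\|v\|_{L^{p,1}}\big)&=X(1)+\kappa\int_0^1\rho^{-\kappa-1}X(\rho)\,d\rho\\
&\ge\frac{\eps^2}{2N}\Big((p-1)\Big(2C+\frac{C^2}{p+1}\Big)-1\Big)-c\,\eps^3 .
\end{align*}
Under \eqref{fail} this is positive for small $\eps$.
\end{example}

\begin{example}\label{ex3}
{\it Let $0<r<2$ and $\beta<(N-1)(1-r/2)$, and let $u$, $v$ be as in Example \ref{ex2}. For small $\eps$, no probability measure $\mathfrak m$ on $(0,1]$ satisfies $(u^\sharp)^r\le\int v_\lambda^r\,d\mathfrak m$.}

Fix $\rho_0\in(1/2,1)$. Choose a smooth nondecreasing function $k$ on $[0,1]$ which vanishes on $[0,\rho_0]$ and satisfies $k(\rho)\le\rho^{(N-1)r}$, with equality near $\rho=1$. Since $v_\lambda\le\lambda^{1-N}v\,\chi_{B_\lambda}$, we have $\int_0^1(v_\lambda/v)^rk'\,d\rho\le1$ for all $\lambda$. The existence of $\mathfrak m$ would therefore imply
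\begin{equation}\label{Y}
Y:=\int_0^1\big((u^\sharp/v)^r-1\big)\,k'\,d\rho\le0 .
\end{equation}

We expand $Y$ in $\eps$. From $|u-v|\le c\,\eps$ we get $|u^\sharp-v|\le c\,\eps$. Fix $\rho\in(1/2,1)$. For $(t,\eps)$ near $(v(\rho),0)$ the set $\{u=t\}$ is a smooth perturbation of $\partial B_\rho$. Hence $\mu(t)$ is smooth in $(t,\eps)$ with $\partial_t\mu<0$, and by reflection it is even in $\eps$. It follows that $u^\sharp(\rho)-v(\rho)=o(\eps)$, and by dominated convergence
\begin{equation}\label{small}
\int_{B_1\setminus B_{1/2}}(u^\sharp-v)^2\,dx=o(\eps^2).
\end{equation}
In $B_1\setminus B_{1/2}$ the function $u-v$ has mean zero on every centered sphere, and by \eqref{Z}
\[
u-v=\eps\,|v'(\rho)|\,(1+C\rho^N)\,\frac{x_1}\rho+O(\eps^2).
\]
Let $g(\rho)=rk'(\rho)/(N\omega_N\rho^{N-1}v(\rho))$. Take a smooth function $\Phi$ on $\R$, constant on $[v(\rho_0),\infty)$, with $\Phi'(v(\rho))=g(\rho)$. For small $\eps$ the ball $B_{1/2}$ does not contribute to the integrals below. By Taylor's formula, \eqref{small} and equimeasurability,
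\begin{align*}
Y&=\int_{B_1}\Phi'(v)(u^\sharp-v)\,dx+o(\eps^2)=\int_{B_1}\big(\Phi(u)-\Phi(v)\big)\,dx+o(\eps^2)\\
&=\frac12\int_{B_1}\Phi''(v)(u-v)^2\,dx+o(\eps^2)=-\frac{\eps^2}{2N}\int_0^1g'(\rho)\,(1+C\rho^N)^2\,d\rho+o(\eps^2).
\end{align*}
We integrate by parts in the last integral. As $\rho_0\to1$, the probability measure $k'\,d\rho$ concentrates at $\rho=1$, while $k'(1)=(N-1)r$. Since $NC/(1+C)=N-1-\beta$, we find
\[
-\int_0^1g'(\rho)\,(1+C\rho^N)^2\,d\rho\longrightarrow\frac{r(1+C)^2}{N\omega_N\,v(1)}\Big(2(N-1-\beta)-(N-1)r\Big)>0 .
\]
Choosing first $\rho_0$ close to $1$ and then $\eps$ small, we get $Y>0$, which contradicts \eqref{Y}.
\end{example}

\end{document}
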